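# The threshold in the generalized critical Hardy inequality: attainment and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constant $G_a$ of the embedding of $W_0^{1,N}$ into $L^q$ with weight $|x|^{-N}(\log(aR/|x|))^{-\beta}$, in the non-compact case $q>N$, $\beta=\frac{N-1}{N}q+1$. On a ball, Sano found a threshold $a_*\in(1,e^{\beta/N}]$ below which $G_a$ is attained and above which it is not. Attainment at $a_*$ and the location of $a_*$ were left open. We prove that on every bounded domain containing the origin, $G_a$ with $a>1$ is attained exactly when $a\le a_*$, and that $a_*<e^{\beta/(eN)}$. On the ball we find the asymptotics of $a_*$, with sharp constants, both as $q\to\infty$ and as $q\downarrow N$.

## 1. Introduction

Let $N\ge2$, let $\Omega\subset\mathbb R^N$ be a bounded domain containing $0$, and let $R=\sup_\Omega|x|$. Throughout,
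$$q>N,\qquad \gamma=\frac{N-1}{N},\qquad \beta=\gamma q+1 .$$
For $a>1$ put
$$G_a=\inf_{u\in W_0^{1,N}(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla u|^N\,dx}{\big(\int_\Omega|u|^qf_a\,dx\big)^{N/q}},\qquad f_a(x)=|x|^{-N}\Big(\log\frac{aR}{|x|}\Big)^{-\beta}.$$
For larger $\beta$ the embedding is compact, and for smaller $\beta$ it fails [S1].

### Previous results

Horiuchi and Kumlin [HK] computed the radial constant $G_{\rm rad}$ on a ball. It does not depend on $a$ and is not attained for $a>1$. They left open whether $G_a$ is attained.

Sano [S1, Theorem 1] proved that on a ball there is $a_*\in(1,e^{\beta/N}]$ such that $G_a$ is attained for $1<a<a_*$ and is not attained for $a>a_*$. She extended this to domains satisfying certain boundary conditions [S1, Theorem 3]. About the threshold itself, she observed that $G_{a_*}$ would not be attained if $a_*=e^{\beta/N}$, and that the value of $a_*$ is unknown [S1, Remark 1].

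An analogous problem in $W_0^{1,p}$, $p<N$, is treated in [S2], again without the threshold case. The recent paper [SSS] determines the range of validity of a larger family of logarithmic inequalities. I know of no result on $a_*$ beyond [S1].

### New results

The first theorem completes the answer to the question of Horiuchi and Kumlin. It needs no assumption on $\partial\Omega$.

**Theorem 1.** There is $a_*=a_*(\Omega,q)$ with
$$1\le a_*<e^{\beta/(eN)}$$
such that, for $a>1$,
$$G_a\text{ is attained}\iff a\le a_* .$$
Moreover, $G_a<G_{\rm rad}$ if $a<a_*$, and $G_a=G_{\rm rad}$ if $a\ge a_*$.

If $a_*>1$, the normalized minimizers for $G_{a_*}$ form a compact subset of $W_0^{1,N}(\Omega)$, and $a\mapsto G_a$ has a finite, strictly positive left derivative at $a_*$.

If $\Omega=B_R(0)$, then $a_*>1$ and every minimizer is non-radial.

The next two theorems locate the threshold at both ends of the range of $q$. Put
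$$J=\max_{0\le r\le1}r^{e-1}(1-r^2)=\frac2{e+1}\Big(\frac{e-1}{e+1}\Big)^{(e-1)/2}.$$

**Theorem 2.** For every $\Omega$, $\log a_*=\frac{\beta}{eN}+O(1)$ as $q\to\infty$. For $\Omega=B_R(0)$,
$$\lim_{q\to\infty}a_*\,e^{-\beta/(eN)}=J^{1/e}\approx0.624 .$$
On the ball, let $u_q$ be minimizers for $G_{a_*}$ with $\int|u_q|^qf_{a_*}\,dx=1$. Then every weak limit point of $|u_q|^qf_{a_*}\,dx$ is a Dirac mass on the sphere $|x|=R\sqrt{(e-1)/(e+1)}$.

**Theorem 3.** For $\Omega=B_R(0)$,
$$\lim_{q\downarrow N}\,(q-N)^{1/3}\,\log\frac1{\log a_*}=3\left(\frac{\pi^2N^2}{2(N-1)^2}\right)^{1/3}.$$

Thus the bound in Theorem 1 is sharp up to a bounded factor for large $q$. As $q\downarrow N$, the number $a_*-1$ tends to zero faster than every power of $q-N$, whereas the previous upper bound for $a_*$ tends to $e$. We do not obtain a closed formula for $a_*$ at fixed $q$.

Several ingredients come from earlier work. A comparison with the limiting weight, related to the one behind our upper bound for $a_*$, is used for $p<N$ in [S2]. The spherical $L^N$ mean is used in [S1] for $q\le N$. The role of the conformal radius in Section 4 is familiar from Flucher's work [F]. Section 5 uses the $N$-Laplacian form of Picone's identity [AH].

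## 2. Notation and a gluing lemma

By scaling take $R=1$, and extend functions by zero to the unit ball $B$. Let $\omega=|\mathbb S^{N-1}|$, and let $\sigma$ be the uniform probability measure on $\mathbb S^{N-1}$. Write
$$x=e^{-s}\theta,\qquad T=\log a,\qquad \lambda=\beta/N,\qquad \kappa=q/N-1 .$$
Define
$$E(u)=\frac1\omega\int_B|\nabla u|^Ndx=\iint(u_s^2+|\nabla_\theta u|^2)^{N/2}\,d\sigma\,ds,\qquad P_T(u)=\iint\frac{|u|^q}{(T+s)^{\beta}}\,d\sigma\,ds,$$
and
$$K_T=\sup\{P_T(u):u\in W_0^{1,N}(\Omega),\ E(u)=1\}.$$
Then $G_a=\omega^{1-N/q}K_T^{-N/q}$.

For a locally absolutely continuous $v$ on $[0,\infty)$ with $v(0)=0$, write
$$E(v)=\int_0^\infty|v'|^Ndt,\qquad P(v)=\int_0^\infty|v|^qt^{-\beta}dt .$$
We use **Bliss's inequality** [B]: the best constant $K$ in
$$P(v)\le K\,E(v)^{q/N}\tag{1}$$
is finite, and the finite-energy functions giving equality are exactly the multiples of dilates of
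$$U(t)=t(1+t^\kappa)^{-1/\kappa}.$$
In particular, (1) is strict for nonzero $v$ that are linear, or zero, near $t=0$. Replacing $v$ by a constant beyond $b$ shows that (1) also holds with both integrals over $(0,b)$.

Take $v\in C_c^\infty(0,\infty)$ nearly optimal in (1). For large $\Lambda$, the function $v((T+s)/\Lambda)$ is supported in $\Omega$ and has the same quotient. Hence
$$K_T\ge K .\tag{2}$$
Conversely, a nonzero radial $u$, viewed as a function of $T+s$ and extended by zero to $[0,T]$, satisfies
$$P_T(u)<K\,E(u)^{q/N}.\tag{3}$$
Thus $G_{\rm rad}=\omega^{1-N/q}K^{-N/q}$.

Put
$$h_T(s)=e^{Ns}(1+s/T)^{-\beta},\qquad W_T(s)=\max\{T^{-\beta}e^{-Ns},(T+s)^{-\beta}\},\qquad A_T=\Big(\frac{\lambda}{eT}\Big)^\beta .$$
We have $f_a=T^{-\beta}h_T$. Since $\log h_T$ is convex and $h_T(0)=1$, the function $\max\{1,h_T\}$ is nondecreasing in $s$.

Given $u$, let $v(s)$ be the value of its Schwarz symmetrization at $|x|=e^{-s}$. The Pólya–Szegő and Hardy–Littlewood inequalities give $E(v)\le E(u)$ and
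$$P_T(u\,1_{\{s>s_0\}})\le\int_{s_0}^\infty v^qW_T\,ds\qquad(s_0\ge0).\tag{4}$$
The function $s^\beta e^{-Ns}$ has maximum $(\lambda/e)^\beta$, attained only at $s=\lambda$. Therefore
$$s^\beta W_T(s)\le\max\{1,A_T\},\quad\text{with strict inequality for }s\ne\lambda .\tag{5}$$
In particular $K_T<\infty$. The same argument without the weight gives
$$\|u\|_{L^q(B)}\le\Gamma_qE(u)^{1/N},\qquad \Gamma_q^q=\omega K(\lambda/e)^\beta .\tag{6}$$
For $T'<T$ we have $P_T\le P_{T'}\le(T/T')^\beta P_T$, so $K_T$ is continuous in $T>0$.

The following lemma shows that functions reaching the level $K$ cannot concentrate at the origin.

**Lemma 4.** Suppose $E(u)=1$ and $P_T(u)\ge K$. Then $T<\lambda/e$. Let $b>0$ satisfy $h_T(b)\ge1$, and put
$$c=\frac T{T+b},\qquad \varepsilon=\int_0^b|v'|^Nds .$$
Then
$$\int_b^\infty v^qW_T\,ds<K(1-c\varepsilon)^{q/N},\qquad \varepsilon>\Big(\frac c{A_T}\Big)^{1/\kappa},\qquad \int_B|u|^qdx\ge\frac{\omega KT^\beta c\,\varepsilon}{h_T(b)} .\tag{7}$$

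*Proof.* If $T\ge\lambda/e$, then $A_T\le1$, and (4), (5) and (1) give $P_T(u)<K$. So $T<\lambda/e$ and $A_T>1$.

Define
$$\tilde v(t)=\begin{cases}v(b)\,t/(T+b),&0\le t\le T+b,\\ v(t-T),&t\ge T+b.\end{cases}$$
By Hölder's inequality $v(b)^N\le b^{N-1}\varepsilon$. Hence
$$E(\tilde v)\le1-\varepsilon+\Big(\frac b{T+b}\Big)^{N-1}\varepsilon\le1-c\varepsilon .$$
For $s\ge b$ we have $W_T(s)=(T+s)^{-\beta}$. The strict form of (1), applied to $\tilde v$, gives the first inequality in (7).

By (4) it follows that
$$I:=\int_0^bv^qW_T\,ds>K\big(1-(1-c\varepsilon)^{q/N}\big)\ge Kc\varepsilon .$$
On the other hand, (5) and (1) on $(0,b)$ give $I\le A_TK\varepsilon^{1+\kappa}$. Thus $\varepsilon>0$ and $\varepsilon^\kappa>c/A_T$.

Finally, $W_T\le T^{-\beta}h_T(b)e^{-Ns}$ on $(0,b)$. So $I\le T^{-\beta}h_T(b)\,\omega^{-1}\int_B|u|^q$, which gives the last inequality. ∎

## 3. Proof of Theorem 1

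**Lemma 5.** Suppose $T_n\to T>0$, $u_n\in W_0^{1,N}(\Omega)$, $E(u_n)=1$, $P_{T_n}(u_n)\ge K$ and $P_{T_n}(u_n)\to K_T$. Then a subsequence converges strongly to a maximizer for $K_T$.

*Proof.* Along a subsequence, $u_n\to u$ weakly in $W_0^{1,N}$, almost everywhere, and in every $L^r$ with $r<\infty$. Apply Lemma 4 with one large $b$ for all $n$. It bounds $\|u_n\|_{L^q}$ from below, so $u\ne0$. Also $P_T(u_n)\to K_T$.

Let $0\le\phi\le1$ be a smooth cutoff supported in $B_r(0)$ and equal to $1$ near $0$. The weight is bounded away from the origin, so
$$P_T(u_n-u)=P_T(\phi(u_n-u))+o(1).$$
Write $E_D$ for the energy on a set $D$. Weak lower semicontinuity on $B\setminus B_r$ gives
$$\limsup_nE(\phi(u_n-u))^{1/N}\le\big(1-E_{B\setminus B_r}(u)\big)^{1/N}+E_{B_r}(u)^{1/N}.$$
Letting $r\to0$, we get $\limsup P_T(u_n-u)\le K_T(1-E(u))^{q/N}$.

The Brezis–Lieb lemma [BL] says that $P_T(u_n)=P_T(u)+P_T(u_n-u)+o(1)$. Hence
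$$1\le E(u)^{q/N}+(1-E(u))^{q/N}.$$
Since $q>N$ and $u\ne0$, this forces $E(u)=1$. The convergence is therefore strong. ∎

Let $\mathcal A$ be the set of $T>0$ for which some $u\in W_0^{1,N}(\Omega)$ has $E(u)=1$ and $P_T(u)\ge K$. If $K_T$ is attained, then $T\in\mathcal A$ by (2). If $T\in\mathcal A$, there is a maximizing sequence with $P_T(u_n)\ge K$, so $K_T$ is attained by Lemma 5.

Put $T_*=\sup\mathcal A$, with $\sup\emptyset=0$, and $a_*=e^{T_*}$. By Lemma 4, $\mathcal A\subset(0,\lambda/e)$. Since $P_T(u)$ is strictly decreasing in $T$, we have $K_T>K$ for $0<T<T_*$. For $T>T_*$ we have $K_T=K$, and this value is not attained.

Suppose $T_*>0$. By continuity $K_{T_*}=K$. Apply Lemma 5 to maximizers for $T_n\uparrow T_*$. This shows that $K_{T_*}$ is attained, say by $u_*$. Hence $T_*\in\mathcal A$ and $T_*<\lambda/e$. Lemma 5 with $T_n=T_*$ gives compactness of the normalized maximizers.

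As a supremum of convex functions, $K_T$ is convex in $T$, so its left derivative at $T_*$ is finite. Since $K_T\ge P_T(u_*)$ with equality at $T_*$, this derivative is at most $\partial_TP_T(u_*)|_{T=T_*}<0$. This proves the statement about the derivative of $G_a$.

Finally let $\Omega=B$. A fixed bump rescaled to radius $T$ and centered at distance $2T$ from $\partial B$ gives $K_T\ge cT^{N-\beta}$ for small $T$, as in [S1]. Since $\beta>N$, we get $T_*>0$. Maximizers are non-radial by (2) and (3). ∎

## 4. Proof of Theorem 2

If $q\to\infty$ and $T-\lambda/e\to\tau\in\mathbb R$, then
$$A_T\to e^{-eN\tau},\qquad h_T\to|x|^{N(e-1)}\ \text{ locally uniformly on }\overline B\setminus\{0\}.\tag{8}$$
Here $h_T$ is regarded as a function of $x$.

### Lower bound

Let $\Phi$ be a Möbius map of $B$ onto a ball contained in $\Omega$, and let $|\Phi'|$ be its conformal factor. Suppose $x_0=\Phi(0)\ne0$, and put $\rho=|\Phi'(0)|$. Define $u$ by $u(\Phi(e^{-s}\theta))=U(s/\lambda)$, and by zero outside $\Phi(B)$. Since $E$ is conformally invariant and $U$ is extremal in (1),
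$$\frac{P_T(u)}{KE(u)^{q/N}}=\int_0^\infty T^{-\beta}s^\beta e^{-Ns}\left(\int\big[(h_T\circ\Phi)\,|\Phi'|^N\big](e^{-s}\theta)\,d\sigma\right)d\nu_q(s).$$
Here $\nu_q$ is the probability measure proportional to $U(s/\lambda)^qs^{-\beta}ds$.

Substitute $s=\lambda e^{y/\kappa}$. The density of $\nu_q$ in $y$ is proportional to $[e^y(1+e^y)^{-N}]^{q/(q-N)}$. By dominated convergence it tends pointwise to the probability density $(N-1)e^y(1+e^y)^{-N}$. For fixed $y$ we have $s\to\infty$ and
$$T^{-\beta}s^\beta e^{-Ns}=A_T\exp\big(\beta(1+y/\kappa-e^{y/\kappa})\big)=A_T(1+o(1)),$$
because $\beta/\kappa^2\to0$. With $T=\lambda/e+\tau$, Fatou's lemma and (8) give
$$\liminf_{q\to\infty}K_T/K\ge\big(e^{-e\tau}|x_0|^{e-1}\rho\big)^N .$$
Since $K_T>K$ implies $T<T_*$, we conclude that
$$\liminf_{q\to\infty}\,(T_*-\lambda/e)\ge e^{-1}\log\big(|x_0|^{e-1}\rho\big).\tag{9}$$
Together with Theorem 1, this proves $T_*=\lambda/e+O(1)$ for every $\Omega$. For $\Omega=B$ we can take $\Phi$ to be an automorphism of $B$, for which $\rho=1-|x_0|^2$. The best choice of $x_0$ makes the right side of (9) equal to $e^{-1}\log J$.

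### Upper bound on the ball

Let $T=T_*$, and let $u_q\ge0$ satisfy $E(u_q)=1$ and $P_T(u_q)=K$. Such functions exist by Theorem 1. By (6), the measures $\mu_q=\Gamma_q^{-q}u_q^q\,dx$ have mass at most $1$. Given any sequence $q\to\infty$, pass to a subsequence with $T-\lambda/e\to\tau$ and $\mu_q\rightharpoonup\mu$ on $\overline B$. The identity $P_T(u_q)=K$ reads
$$A_T\int h_T\,d\mu_q=1 .\tag{10}$$

**Step 1: the region $s>3\lambda/2$ is negligible.** Since $e^2>1+2e$, we have $h_T(2\lambda)\ge1$ for large $q$. Apply Lemma 4 with $b=2\lambda$. Then $c\to1/(1+2e)$, and the second inequality in (7) gives $\varepsilon\to1$. The first then gives
$$K^{-1}\int_{2\lambda}^\infty v^qW_T\,ds\to0 .$$
On $[3\lambda/2,2\lambda]$,
$$s^\beta W_T\le\max\Big\{A_T\big(\tfrac32e^{-1/2}\big)^\beta,\ \Big(\frac{2\lambda}{2\lambda+T}\Big)^\beta\Big\}\to0 .$$
By (4) and (1), the region $s>3\lambda/2$ contributes $o(1)$ to (10).

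Since $e^{3/2}<1+3e/2$, we have $h_T(3\lambda/2)\to0$. Convexity of $\log h_T$ and (8) show that $h_T1_{\{s\le3\lambda/2\}}\to|x|^{N(e-1)}$ uniformly on $\overline B$. Therefore
$$e^{eN\tau}=\int|x|^{N(e-1)}\,d\mu .\tag{11}$$
In particular $\mu\neq0$.

**Step 2: $\mu$ is supported at one point.** The space $W_0^{1,N}(B)$ contains unbounded functions, so (6) forces $\Gamma_q\to\infty$. Put $w_q=(u_q-\Gamma_q^{1/2})_+$. Since $u_q$ is bounded in $L^{2N}$, we have $w_q\to0$ in $L^N$.

Suppose $x_1\ne x_2$ lie in the support of $\mu$. Choose smooth $0\le\phi_i\le1$ with disjoint supports and $\phi_i=1$ near $x_i$. For some $c_0>0$ and large $q$,
$$\|\phi_iw_q\|_{L^q}\ge c_0^{1/q}\Gamma_q-\Gamma_q^{1/2}|B|^{1/q}=(1-o(1))\Gamma_q .$$
By (6), $E(\phi_iw_q)\ge1-o(1)$ for $i=1,2$. But
$$E(\phi_1w_q)+E(\phi_2w_q)=E((\phi_1+\phi_2)w_q)\le1+o(1),$$
a contradiction. Hence $\mu=\mu_0\delta_{x_0}$ with $\mu_0>0$ and $x_0\in\overline B$.

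**Step 3: the mass of the atom.** Let $\Phi_z$ be an automorphism of $B$ sending $z\in B$ to $0$. Applying (6) to $u_q\circ\Phi_z^{-1}$ gives $\int|\Phi_z'|^Nd\mu_q\le1$. Hence
$$\mu_0\left(\frac{1-|z|^2}{1-2x_0\cdot z+|x_0|^2|z|^2}\right)^N\le1 .$$
Take $z=rx_0$ and let $r\uparrow1$. This gives $|x_0|<1$ and $\mu_0\le(1-|x_0|^2)^N$. With (9) and (11),
$$J\le e^{e\tau}\le|x_0|^{e-1}(1-|x_0|^2)\le J .$$
Thus $e^\tau=J^{1/e}$ and $|x_0|^2=(e-1)/(e+1)$. The probability measures in the theorem are $A_Th_T\mu_q$, and by Step 1 they converge to $\delta_{x_0}$. ∎

## 5. Proof of Theorem 3

In this section $\Omega=B$ and
$$\delta=q-N\downarrow0,\qquad d=\log\frac1\delta,\qquad H=\gamma^N,\qquad S=K^{-N/q},\qquad M_\delta=3\Big(\frac{\pi^2}{2\gamma^2\delta}\Big)^{1/3}.$$
We must show that $\log(1/T_*)\sim M_\delta$.

We use the variable $t=T+s$ and extend functions by zero to $0<t\le T$. We write $P(u)=\iint|u|^qt^{-\beta}d\sigma\,dt$ for $P_T(u)$, and $\nabla=(\partial_t,\nabla_\theta)$. The symbol $\|\cdot\|_r$ denotes the norm of $L^r(\sigma)$ at fixed $t$. Constants $c,C>0$ do not depend on $\delta$. Note that $\beta=N+\gamma\delta$, and recall Hardy's inequality
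$$H\int_0^\infty|v|^Nt^{-N}dt\le E(v).$$

### 5.1. Test functions

Let $\zeta\ge0$ be a nonzero Lipschitz function on $\mathbb R$ supported in $[0,1]$. Put
$$\Lambda_\zeta=\frac{N^2}4\,\frac{\int\zeta^{N-2}\zeta'^2}{\int\zeta^N},\qquad v_\ell(t)=t^\gamma\zeta\big(\ell^{-1}\log(t/T)\big).$$
Taking $\zeta(y)=((\sin\pi y)^{2/N}-\epsilon)_+$ on $[0,1]$ with $\epsilon$ small makes $\Lambda_\zeta$ arbitrarily close to $\pi^2$. Taylor's formula and $\int\zeta^{N-1}\zeta'=0$ give
$$E(v_\ell)=\ell\int_0^1|\gamma\zeta+\zeta'/\ell|^N=H\Big(1+\frac{2\Lambda_\zeta}{\gamma\ell^2}+O(\ell^{-3})\Big)\int v_\ell^Nt^{-N}dt .\tag{12}$$

By Hölder's inequality, $\int v_\ell^Nt^{-N}\le\ell^{\delta/q}P(v_\ell)^{N/q}$. Taking $\ell=\delta^{-1/2}$ gives the upper bound in
$$H\le S\le H(1+C\delta d).\tag{13}$$
For the lower bound, $|v(t)|\le t^\gamma E(v)^{1/N}$ and Hardy's inequality give $K\le1/H$, so $S\ge H^{N/q}\ge H$. In particular, (13) gives $S<1$ for small $\delta$.

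Fix $\vartheta>1$, and choose $\zeta$ with $\Lambda_\zeta<\pi^2\vartheta^3$. Set
$$\ell=\tfrac23\vartheta M_\delta,\qquad \xi=\tfrac13\vartheta M_\delta,\qquad T=\delta e^{-\ell-\xi},\qquad u=v_\ell(t)\big(1-e^\xi\operatorname{dist}(\theta,\theta_0)\big)_+ ,$$
where $\theta_0$ is any point of the sphere. On the support of $u$ we have $t\le\delta e^{-\xi}$. Hence
$$\iint|\nabla_\theta u|^N\le C\delta^N\iint u^Nt^{-N}.$$
Hölder's inequality gives
$$\iint u^Nt^{-N}\le\big(C\ell e^{-(N-1)\xi}\big)^{\delta/q}P(u)^{N/q}.$$
By Minkowski's inequality and (12),
$$\frac{E(u)}{P(u)^{N/q}}\le H\Big(1+\frac{2\Lambda_\zeta}{\gamma\ell^2}-\gamma\delta\xi+O(\delta d)\Big)=H\Big(1-\frac{2(\pi^2\vartheta^3-\Lambda_\zeta)}{\gamma\ell^2}+O(\delta d)\Big).$$
Since $\ell^{-2}$ has order $\delta^{2/3}$, the right side is less than $H\le S$ for small $\delta$. So $T<T_*$. As $\vartheta>1$ was arbitrary,
$$\limsup_{\delta\to0}\frac{\log(1/T_*)}{M_\delta}\le1 .\tag{14}$$

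### 5.2. Two Hardy-type inequalities

The order $\ell^{-2}$ of the correction to Hardy's constant on an interval of logarithmic length $\ell$ is known; see [G]. We need its leading coefficient, which the classical Riccati method provides.

**Lemma 6.** There is a function $\ell(\eta)$, with $\ell(\eta)\sim\pi\sqrt{2/(\gamma\eta)}$ as $\eta\downarrow0$, such that
$$\int_{t_0}^{t_1}|v'|^Ndt\ge H(1+\eta)\int_{t_0}^{t_1}|v|^Nt^{-N}dt$$
whenever $v(t_0)=0$ and $0<\log(t_1/t_0)\le\ell(\eta)$.

*Proof.* On $[0,1]$, the function $Q(y)=(N-1)(y-y^{1/\gamma})$ has a unique maximum point $y_0=\gamma^{N-1}$. There $Q(y_0)=H$ and $Q''(y_0)=-\gamma^{1-N}$. Therefore
$$\ell(\eta):=\int_0^1\frac{dy}{H(1+\eta)-Q(y)}\sim\pi\sqrt{\frac2{\gamma\eta}} .$$
Solve $-ty'=H(1+\eta)-Q(y)$ with $y(t_0)=1$. Then $0\le y\le1$ on $[t_0,t_1]$. Young's inequality gives
$$|v'|^N\ge y\,t^{1-N}(|v|^N)'-(N-1)y^{1/\gamma}|v|^Nt^{-N}.$$
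Integrate by parts and drop the nonnegative boundary term at $t_1$. ∎

From now on fix $\vartheta\in(0,1)$, put $M=\vartheta M_\delta$, and fix $\alpha>1$ with $\alpha^{-2/3}>\vartheta$.

**Lemma 7.** The following holds for small $\delta$. Let $w\ge0$ have finite energy and vanish for $t\le e^{-M}$. Let $\psi\ge0$ be measurable. Suppose that $\sigma\{w(t,\cdot)>0\}\le\frac12$ and $\|\psi(t,\cdot)\|_N\le1$ for a.e. $t$. Then
$$S\iint\psi^{\alpha\delta}w^Nt^{-N}\,d\sigma\,dt\le E(w).$$

*Proof.* Let $w^*(t,r)$, $0<r<1$, be the decreasing rearrangement of $w(t,\cdot)$ with respect to $\sigma$. Rearrangement is a contraction in $L^N$, so difference quotients give
$$\iint|w_t^*|^N\,dr\,dt\le\iint|w_t|^N\,d\sigma\,dt .$$
The rearrangement of $\psi(t,\cdot)$ is at most $r^{-1/N}$. By the Hardy–Littlewood inequality it suffices to estimate
$$S\int_{e^{-M}}^\infty\int_0^1r^{-\alpha\delta/N}(w^*)^Nt^{-N}\,dr\,dt .$$

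*The region $r<\delta t^{N-1}$.* Since $\delta(M+d)\to0$,
$$\int_0^{\delta t^{N-1}}r^{-\alpha\delta/N}dr\le2\delta t^{N-1}\qquad(t\ge e^{-M}).$$
The sphere has dimension $N-1$, and $w(t,\cdot)$ vanishes on half of it. The Gagliardo–Nirenberg and Poincaré inequalities therefore give $\|w\|_\infty^N\le C\|\nabla_\theta w\|_N^{N-1}\|w\|_N$. By Young's inequality, the contribution at level $t$ is at most
$$C\delta t^{-1}\|\nabla_\theta w\|_N^{N-1}\|w\|_N\le\|\nabla_\theta w\|_N^N+C\delta^Nt^{-N}\|w\|_N^N .$$
By Hardy's inequality, for small $\delta$ this region contributes at most
$$\iint|\nabla_\theta w|^N+\delta\iint|w_t|^N .$$

*The region $r\ge\delta t^{N-1}$.* Fix $r=e^{-(N-1)\xi}$. The relevant $t$-interval starts at $e^{-M}$ and has logarithmic length at most $M-\xi+d$. We may thus assume $0<\xi\le M+d$. By (13), for a suitable constant $C_1>0$,
$$\frac{Sr^{-\alpha\delta/N}}{1-\delta}=\frac{Se^{\alpha\gamma\delta\xi}}{1-\delta}\le H(1+\eta),\qquad\text{where }\eta=\alpha\gamma\delta Y,\quad Y=\xi+C_1d .$$
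Here $\eta\to0$ uniformly in $\xi$. So $\ell(\eta)\ge\pi\sqrt{2/(\alpha\gamma\eta)}$ for small $\delta$, and
$$Y+\ell(\eta)\ge\min_{y>0}\Big(y+\frac{\pi\sqrt2}{\alpha\gamma\sqrt{\delta y}}\Big)=\alpha^{-2/3}M_\delta\ge M+(C_1+1)d .$$
Thus $\ell(\eta)\ge M-\xi+d$, and Lemma 6 applies to $w^*(\cdot,r)$ for a.e. $r$. This region contributes at most $(1-\delta)\iint|w_t|^N$.

Add the two bounds and use $|w_t|^N+|\nabla_\theta w|^N\le|\nabla w|^N$. ∎

### 5.3. The threshold lies below $e^{-M}$

Suppose that $T_*\ge e^{-M}$ along a sequence $\delta\to0$. We derive a contradiction. Note that $T_*<\lambda/e<1$ for small $\delta$.

By Theorem 1 there is a minimizer $u\ge0$ at $T=T_*$ with $P(u)=1$ and $E(u)=S$. It satisfies
$$\iint|\nabla u|^{N-2}\nabla u\cdot\nabla\phi=S\iint u^{q-1}\phi\,t^{-\beta}\qquad(\phi\in W_0^{1,N}(B)).\tag{15}$$
It is $N$-superharmonic, hence positive in $B$. For $t>T_*$ put
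$$m(t)=\|u(t,\cdot)\|_N,\qquad Z=t^{-\gamma}m,\qquad\psi=\frac um,\qquad\varphi=\psi^{N/2},\qquad\Theta(t)=\|\nabla\varphi(t,\cdot)\|_2 .$$
Set $m=Z=0$ for $t\le T_*$. Integrals involving $\psi$, $\varphi$ or $\Theta$ are over $t>T_*$.

We have $\|\psi\|_N=\|\varphi\|_2=1$ and $|m'|\le\|u_t\|_N$. Hence $E(m)\le S$ and $Z\le S^{1/N}\le1$.

For functions of $t$ define $\mathcal D(v)=E(v)-SP(v)$. By (1),
$$E(v)\le S\quad\Longrightarrow\quad P(v)\le1\ \text{ and }\ \mathcal D(v)\ge0 .\tag{16}$$
Moreover $\mathcal D(m)>0$, because $m\ne0$ vanishes near $0$. Put $\mathcal R=E(u)-E(m)\ge0$. Since $E(u)=SP(u)$,
$$0<X:=\mathcal R+\mathcal D(m)=S\int Z^q\big(\|\psi\|_q^q-1\big)\frac{dt}t .\tag{17}$$
We will show that the right side is at most $X/2$.

For vectors $\mathbf a,\mathbf b$ put
$$\mathcal B(\mathbf a,\mathbf b)=|\mathbf a+\mathbf b|^N-|\mathbf a|^N-N|\mathbf a|^{N-2}\mathbf a\cdot\mathbf b .$$
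Taylor's formula gives the standard bounds
$$c(|\mathbf a|+|\mathbf b|)^{N-2}|\mathbf b|^2\le\mathcal B(\mathbf a,\mathbf b)\le C(|\mathbf a|+|\mathbf b|)^{N-2}|\mathbf b|^2 .\tag{18}$$
Write $\nabla u=\mathbf a+\mathbf b$ with $\mathbf a=(m'\psi,0)$ and $\mathbf b=m\nabla\psi$. Since $\int\psi^{N-1}\psi_t\,d\sigma=0$, we have $\mathcal R=\iint\mathcal B(\mathbf a,\mathbf b)$. Hölder's inequality gives $\Theta\le\frac N2\|\nabla\psi\|_N$. Therefore
$$\int\big(|m'|^{N-2}m^2\Theta^2+m^N\Theta^N\big)dt\le C\iint(|\mathbf a|+|\mathbf b|)^{N-2}|\mathbf b|^2\le C\mathcal R .\tag{19}$$

**Step 1: removing the degeneracy where $m'$ is small.** We claim that
$$\int Z^q\Theta^2\,t\,dt\le CX .\tag{20}$$
Let $\tilde m(t)=\int_0^t|m'|$ and $p=P(\tilde m)$. Then $\tilde m\ge m$, and $P(m)\le p\le1$ by (16). Define $k>0$ by
$$k(t)^{N-1}=S\int_t^\infty\tilde m(r)^{q-1}r^{-\beta}dr .$$
For $0\le g\in L^N(0,\infty)$, Fubini's theorem, Hölder's inequality and (1) give
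$$\int k^{N-1}g\,dt=S\int\tilde m^{q-1}\Big(\int_0^tg\Big)t^{-\beta}dt\le S^\gamma p^{1-1/q}\|g\|_{L^N}\le(Sp)^\gamma\|g\|_{L^N}.$$
By duality $\int k^N\le Sp$. Taking $g=|m'|$ in the equality gives $\int k^{N-1}|m'|=Sp$. Hence
$$\int\big(|m'|^N-Nk^{N-1}|m'|+(N-1)k^N\big)dt\le E(m)-Sp\le\mathcal D(m).$$
The integrand is nonnegative, and it is at least $ck^N$ on the set $\{|m'|\le k/2\}$.

On that set use $k^{N-2}m^2\Theta^2\le k^N+m^N\Theta^N$. Off it use $k\le2|m'|$. With (19) we obtain
$$\int k^{N-2}m^2\Theta^2\,dt\le CX .$$
Since $\tilde m$ is nondecreasing,
$$k^{N-1}\ge\frac S{\beta-1}m^{q-1}t^{1-\beta}=\frac S{\beta-1}\Big(\frac mt\Big)^{N-1}Z^\delta .$$
As $Z\le1$, it follows that $k^{N-2}m^2\ge c\,m^Nt^{2-N}Z^\delta=cZ^qt$. This proves (20).

**Step 2: a weighted Poincaré inequality.** Let $f(t)=\|\varphi(t,\cdot)-1\|_2$, so that $f\le\sqrt2$. We claim that
$$\int Z^qf^2\,\frac{dt}t\le CM^2X .\tag{21}$$
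Let $\bar\varphi=\int\varphi\,d\sigma\in[0,1]$. Poincaré's inequality on the sphere gives
$$f^2=2(1-\bar\varphi)\le2(1-\bar\varphi^2)\le C\Theta^2 .$$
By (20), the range $t\ge1$ contributes at most $CX$ to (21). In particular there is $t_1\in[1,2]$ with $Z(t_1)^qf(t_1)^2\le CX$.

The interval $[T_*,t_1]$ has logarithmic length at most $2M$. On it let $\underline Z(t)=\min_{[t,t_1]}Z$. Since $|f'|\le\Theta$, the Cauchy–Schwarz inequality and (20) give
$$\underline Z(t)^qf(t)^2\le2Z(t_1)^qf(t_1)^2+2\log\frac{t_1}t\int_t^{t_1}Z^q\Theta^2\,r\,dr\le CMX .$$
Thus the set $\{Z\le2\underline Z\}$ contributes at most $CM^2X$.

It remains to treat $\{Z>2\underline Z\}$. On each component $I$ of the open set $\{Z>\underline Z\}\subset(T_*,t_1)$, the function $\underline Z$ equals a constant $z_I$, and $Z=z_I$ at both endpoints. Call $I$ *tall* if $n_I:=\max_IZ>2z_I$. On a tall interval, (18) and the equality of the endpoint values give
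$$\begin{aligned}\int_I|m'|^Ndt=\int_I|\gamma Z+tZ'|^N\frac{dt}t&\ge H\int_IZ^N\frac{dt}t+c\int_I\big|t(Z^{N/2})'\big|^2\frac{dt}t\\&\ge H\int_IZ^N\frac{dt}t+\frac{c\,n_I^N}M .\end{aligned}$$

Take finitely many tall intervals, and obtain $\hat m$ from $m$ by replacing $Z$ with $z_I$ on each of them. Then $E(\hat m)\le E(m)\le S$, so $\mathcal D(\hat m)\ge0$ by (16).

By (13), the function $V(z)=Hz^N-Sz^q$ satisfies $V'(z)\ge-C\delta d\,z^{N-1}$ on $[0,1]$. Consequently
$$\begin{aligned}\mathcal D(m)\ge\mathcal D(m)-\mathcal D(\hat m)&\ge\sum_I\Big(\frac{c\,n_I^N}M+\int_I\big(V(Z)-V(z_I)\big)\frac{dt}t\Big)\\&\ge\sum_I\Big(\frac cM-C\delta dM\Big)n_I^N .\end{aligned}$$
Since $\delta dM^2\to0$, the sum of $n_I^N$ over all tall intervals is at most $CM\mathcal D(m)$. Their contribution to (21) is therefore at most $4M\sum_In_I^N\le CM^2X$. This proves (21).

**Step 3: large values of $\psi$.** We claim that for $L\ge1$,
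$$\iint_{\{\psi>2e^L\}}Z^q\psi^N(\psi^\delta-1)\,d\sigma\frac{dt}t\le\frac{C}{(\alpha-1)L^2}\,X,\tag{22}$$
with $C$ independent of $L$. Put
$$\chi=\min\{1,L^{-1}\log_+(\psi/2)\},\qquad w=\chi u .$$
Then $|u\nabla\chi|\le|\mathbf b|/L$, so $w$ and $\chi^Nu$ belong to $W_0^{1,N}(B)$. Testing (15) with $\chi^Nu$ and using (18) and (19), we get
$$E(w)-S\iint u^\delta w^Nt^{-\beta}=\iint\mathcal B(\chi\nabla u,u\nabla\chi)\le CL^{-2}\mathcal R .$$
Here $u^\delta t^{-\beta}=Z^\delta\psi^\delta t^{-N}\le\psi^\delta t^{-N}$. Also $\sigma\{\psi>2\}\le2^{-N}$ and $T_*\ge e^{-M}$, so Lemma 7 applies to $w$. It yields
$$S\iint(\psi^{\alpha\delta}-\psi^\delta)\,w^Nt^{-N}\le CL^{-2}X .$$
Where $w>0$, Bernoulli's inequality gives
$$\psi^{\alpha\delta}-\psi^\delta\ge(\alpha-1)(\psi^\delta-1)\ge0 .$$
Where $\psi>2e^L$, we have $w^Nt^{-N}=Z^N\psi^N/t\ge Z^q\psi^N/t$. This proves (22).

**Step 4: conclusion.** Let $F(y)=y^q-1-\frac qN(y^N-1)$. Since $\|\psi\|_N=1$,
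$$\|\psi\|_q^q-1=\int F(\psi)\,d\sigma .$$
As $\kappa=\delta/N\le1$, concavity gives $y^\delta\le1+\kappa(y^N-1)$, and hence $F(y)\le\kappa(y^N-1)^2$. So
$$F(\psi)\le C_L\,\delta\,(\varphi-1)^2\quad\text{where }\psi\le2e^L .$$
Where $\psi>2e^L$ we use $F(\psi)\le\psi^N(\psi^\delta-1)$. Inserting (21) and (22) into (17) gives
$$0<X\le\Big(C_L\,\delta M^2+\frac C{(\alpha-1)L^2}\Big)X .$$
Fix $L$ so large that the second term in the bracket is below $1/4$. Since $\delta M^2=O(\delta^{1/3})$, the first is also below $1/4$ for small $\delta$. This is a contradiction.

Hence $\log(1/T_*)>\vartheta M_\delta$ for all small $\delta$. Since $\vartheta<1$ was arbitrary, this and (14) prove Theorem 3. ∎

## References

[AH] W. Allegretto and Y. X. Huang, *A Picone's identity for the p-Laplacian and applications*, Nonlinear Anal. 32 (1998), 819–830.

[B] G. A. Bliss, *An integral inequality*, J. London Math. Soc. 5 (1930), 40–46.

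[BL] H. Brezis and E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[F] M. Flucher, *Extremal functions for the Trudinger–Moser inequality in 2 dimensions*, Comment. Math. Helv. 67 (1992), 471–497.

[G] I. Gadjev, *On the constants and extremal function and sequence for Hardy inequalities in $L_p$ and $l_p$*, arXiv:2310.00281.

[HK] T. Horiuchi and P. Kumlin, *On the Caffarelli–Kohn–Nirenberg-type inequalities involving critical and supercritical weights*, Kyoto J. Math. 52 (2012), 661–742.

[S1] M. Sano, *Extremal functions of generalized critical Hardy inequalities*, arXiv:1808.00695.

[S2] M. Sano, *Minimization problem associated with an improved Hardy–Sobolev type inequality*, arXiv:1908.03915.

[SSS] M. Sano, Y. Shaimerdenov and H. Sugimura, *Critical Caffarelli–Kohn–Nirenberg inequalities via nonlinear scaling argument*, arXiv:2609.28038.
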